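\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Splash-like Singularities with Arbitrarily Many Folds]{Absence of Splash-like Singularities with Arbitrarily Many Folds for SQG and g-SQG Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\alpha\in(0,1)$, a patch solving the generalized surface quasi-geostrophic equation on the plane cannot touch itself while its boundary stays sufficiently regular, however many boundary segments approach each other. The same holds for all patch solutions that take only two values. A $C^{1,\gamma}$ bound with $\gamma>2\alpha$ suffices when $\alpha\le\frac13$, and an $H^3$ bound suffices when $\alpha\le\frac12$. In particular, a single $H^3$ SQG patch can become singular only through blow-up of its $H^3$ norm. For SQG patches with arbitrary strengths, we exclude smooth splashes unless one specific arrangement of strengths occurs at a touch.
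\end{abstract}

\maketitle

\section{Introduction}

The \emph{g-SQG (generalized surface quasi-geostrophic) equation} with parameter $\alpha\in(0,1)$ is
\begin{equation}\label{1.1}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=(-\Delta)^{-1+\alpha}\omega
\end{equation}
on $\bbR^2$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The case $\alpha=\frac12$ is the SQG equation \cite{CMT}, and $\alpha=0$ would give the 2D Euler equation. We study \emph{patch solutions}, for which $\omega$ is piecewise constant and jumps across finitely many disjoint simple closed curves. Their local theory was developed in \cite{Rod,Gan,CCCGW,KYZ,CCG,GP}, and recently in \cite{JZ2,CS}. Two things can end the existence of such a solution: the curves may lose regularity, or different segments of them (\emph{folds}) may touch. A touch without loss of regularity is a \emph{splash-like singularity}.

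Gancedo and Strain \cite{GS} ruled out a splash of exactly two folds for SQG, and Kiselev and Luo \cite{KL} and Jeon and Zlato\v s \cite{JZ} did so for all $\alpha\in(0,1)$. These proofs use the fact that two folds are parallel where they are closest, and a third fold destroys the resulting cancellation. Jeon and Zlato\v s \cite{JZ} controlled this effect for $\alpha\le\frac14$, and excluded splashes of any number of folds under a $C^{1,\frac{2\alpha}{1-2\alpha}}$ bound. They left the range $\alpha>\frac14$ open, and expected that it would need a dynamical argument.

Our main result covers all $\alpha\in(0,1)$ when $\omega$ takes only two values, as it does for a single patch. It also lowers the regularity required in \cite{JZ} for such solutions, and extends the $H^3$ regularity criterion of \cite{JZ} for a single patch to all $\alpha\le\frac12$.

The proof depends on the parity of the number of touching folds. An even number of folds bounds thin filaments. A symmetrization as in \cite{Sch} shows that these could only have vanishing thickness at the final time if they already had it earlier. An odd number of folds carries a net jump of $\omega$. We write the equations for the gaps between the folds as conservation laws, as was done for level sets in \cite{CF}, and observe that the total flux is comparable to that of a Burgers-type equation. Comparing a characteristic with its chords, in the spirit of the Hopf--Lax formula, gives a reverse H\"older inequality for the total gap. Such inequalities limit the order of vanishing (cf.\ \cite{Geh}), so the folds can only have contact of finite order. That is excluded by a rescaling argument. To reach $H^3$ we use a second, approximate conservation law. For $\alpha=\frac12$ its flux is the hook integral of Logan--Shepp and Vershik--Kerov \cite{LS,VK}, and we adapt their variational argument.

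We now state the results precisely. For $s=k+\gamma$ with $\gamma\in(0,1]$ we write $C^s=C^{k,\gamma}$. The following definition is from \cite{KYZ}, with the modification for $\alpha\ge\frac12$ used in \cite{JZ,KL}.

\begin{definition}
Let $s>1+2\alpha$ and $\theta_1,\dots,\theta_N\neq0$. For $t\in[0,T)$, let $\Omega_n(t)$ be bounded open sets whose boundaries are pairwise disjoint simple closed curves, continuous in $t$ in the Hausdorff distance $d_H$. Let $z_n(\cdot,t)\colon\bbT\to\bbR^2$ be their constant-speed parametrizations and $\partial\Omega(t)$ their union. Assume that $\|\Omega(t)\|_{C^s}\coloneqq\sum_n\|z_n(\cdot,t)\|_{C^s}$ is locally bounded on $[0,T)$, and define other norms of $\Omega(t)$ similarly. Then $\omega=\sum_n\theta_n\chi_{\Omega_n(t)}$ is a \emph{$C^s$ patch solution} if for each $t\in(0,T)$,
\[
d_H\big(\partial\Omega(t+h),\{z+hv(z,t)\,|\,z\in\partial\Omega(t)\}\big)=o(h)\qquad\text{as }h\to0.
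\]
Here $v=u$ if $\alpha<\frac12$. If $\alpha\ge\frac12$, then $v$ is the normal part of $u$, which is given by the tangential derivative of $\psi$ along $\partial\Omega(t)$.
\end{definition}

Absence of splash-like singularities at time $T$ is expressed by the arc-chord bound
\begin{equation}\label{1.2}
\sup_{t\in[0,T)}\ \sup_{(n,\xi)\neq(j,\eta)}\frac{|n-j|+|\xi-\eta|}{|z_n(\xi,t)-z_j(\eta,t)|}<\infty .
\end{equation}
Let
\begin{equation}\label{1.3}
\beta\coloneqq1-2\alpha,\qquad w_0\coloneqq(2^{1+\beta}-1)^{1/\beta},\qquad \Gamma(p)\coloneqq\frac{(1-\beta p)^{-1/\beta}}{1+p},
\end{equation}
with $w_0=4$ and $\Gamma(p)=\frac{e^p}{1+p}$ when $\beta=0$, and with $\Gamma(p)=\infty$ when $\beta p\ge1$. Let $p_\alpha$ be the unique positive solution of $\Gamma(p)=w_0$.

\begin{theorem}\label{T1}
Let $\alpha\in(0,1)$ and $T<\infty$. Let $\omega$ be a $C^s$ patch solution on $[0,T)$ that takes only two values off $\partial\Omega(t)$ and satisfies $\sup_{t<T}\|\Omega(t)\|_{C^s}<\infty$. Assume that either
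\begin{enumerate}
\item[(i)] $s>\max\{1+2\alpha,p_\alpha\}$, or
\item[(ii)] $\alpha\le\frac12$ and $s=\frac52$.
\end{enumerate}
Then \eqref{1.2} holds. In particular, if $\alpha\in(0,\frac12]$ and a single $H^3$ patch has a finite maximal time of existence $T$, then $\sup_{t<T}\|\Omega(t)\|_{H^3}=\infty$.
\end{theorem}

{\it Remarks.} 1. We have $p_\alpha<1+2\alpha$ for $\alpha\le\frac13$, $p_\alpha<2$ for $\alpha\le\frac25$, and $p_\alpha<\frac52$ for $\alpha\le\frac{19}{40}$. So for $\alpha\le\frac13$ it suffices to have a $C^{1,\gamma}$ bound with any $\gamma>2\alpha$. Up to the endpoint, this is the hypothesis used in \cite{JZ,KL} for two folds. For $\alpha\le\frac25$, bounded curvature suffices.
\smallskip

2. The theorem applies to a single patch, to disjoint patches of equal strength, and to such patches with holes. Unlike \cite{JZ}, it does not allow arbitrary strengths and gives no rate of approach. We do not claim that the regularity is optimal. In particular, we do not know whether bounded curvature suffices when $\alpha=\frac12$.
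\smallskip

For SQG we can also treat arbitrary strengths, apart from one configuration that we cannot exclude. Suppose that $K$ folds meet at a point at time $T$. Shortly before, they cut a neighborhood of this point into $K+1$ layers. Let $\omega_0,\dots,\omega_K$ be the values of $\omega$ on these layers, in order.

\begin{theorem}\label{T2}
Let $\alpha=\frac12$ and $T<\infty$. Let $\omega$ be any patch solution on $[0,T)$ such that $\sup_{t<T}\|\Omega(t)\|_{C^s}<\infty$ for all $s$. If \eqref{1.2} fails, then there is a point at which folds meet at time $T$ with
\[
\min_i\omega_i<\omega_0=\omega_K<\max_i\omega_i .
\]
\end{theorem}

\section{Proof of Theorem \ref{T1}}\label{S2}

Throughout, $m\coloneqq1+\beta=2-2\alpha$. Constants $C,c>0$ may depend on $\alpha$ and on the solution, but not on points, times, or the small parameters $r,\tau$.

We first record some facts about $p_\alpha$. Since $\log\Gamma(p)=\int_0^p(\frac1{1-\beta q}-\frac1{1+q})\,dq$, the function $\Gamma$ increases in $p$ (from $1$ to $\infty$) and in $\beta$. We have $w_0>1$, and $w_0\le4$ for $\beta\ge0$ because $(2^\beta-1)^2\geq 0$. The quantity $\Gamma(2-\beta)=(1-\beta)^{-2/\beta}/(3-\beta)$ increases in $\beta$ and exceeds $4$ at $\beta=\frac13$. Also $\Gamma(2)>4$ at $\beta=\frac15$, and $\Gamma(\frac52)>4$ at $\beta=\frac1{20}$. This proves Remark 1, and shows that (ii) follows from (i) unless $\beta\in[0,\frac1{20}]$. For $\beta<0$, the bound $2^m-1\le m$ gives
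\[
\Gamma(\tfrac2m)\le w_0(2-m)^{1/(1-m)}\tfrac m{m+2}\le\tfrac e3w_0,
\]
so $p_\alpha>\frac2m$. After decreasing $s$ slightly, we may assume that it is not an integer.

The last claim of the theorem follows from the first. Indeed, $H^3(\bbT)\subseteq C^{5/2}(\bbT)$, and for $\alpha\le\frac12$ a single $H^3$ patch has a unique evolution for a time that depends only on its $H^3$ norm and its arc-chord ratio \cite{Gan,KYZ,CCG}.

\subsection{Reduction to a Cluster of Graphs}\label{S2.1}

From now on we write $z=(x,y)$. The function $\psi$ is uniformly bounded, and it is uniformly $C^m$ in $z$ when $\alpha>\frac12$. If an arc of $\partial\Omega(t)$ is the graph of $f(\cdot,t)$, then the definition of patch solutions gives the contour equation
\begin{equation}\label{2.1}
\partial_tf(x,t)=\partial_x\big[\psi(x,f(x,t),t)\big],
\end{equation}
whose right-hand side is continuous for $t<T$. The normal velocity is a tangential derivative, so each $|\Omega_n(t)|$ is constant. Hence the lengths of the curves are bounded below, and arcs of a fixed small length are graphs with uniformly bounded $C^s$ norms.

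We will use the following interpolation several times. Suppose that $\partial_tg+\partial_x\cF=0$, with $g(\cdot,t)$ uniformly bounded in $C^s$. On an interval $I$ of length $r$, the function $\int_{t_1}^{t_2}\cF\,dt$ has derivative $g(\cdot,t_1)-g(\cdot,t_2)$. It therefore agrees with a polynomial of degree less than $s+1$ up to an error $O(r^{s+1})$, whose derivative is $O(r^s)$. So
\begin{equation}\label{2.2}
\sup_I|g(\cdot,t_2)-g(\cdot,t_1)|\le Cr^s+\frac Cr\int_{t_1}^{t_2}\sup_I|\cF(\cdot,t)|\,dt .
\end{equation}

Applying this to \eqref{2.1} with $r=|t_2-t_1|^{1/2}$ shows that $f$, and by interpolation also $\partial_xf$, is uniformly H\"older in time. So a graph with small slope remains a graph for a fixed amount of time, and the curves $\partial\Omega_n(t)$ converge in $C^1$ to closed immersed $C^s$ curves as $t\to T$. The \emph{multiplicity} of a point is the number of arcs of these limit curves through it. These arcs are tangent to each other because the curves do not cross before time $T$. If no multiplicity exceeds $1$, then \eqref{1.2} holds by compactness. We therefore assume that the largest multiplicity is $K\ge2$, and seek a contradiction.

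Put the origin at a point of multiplicity $K$, with the $x$-axis tangent to the curves, and \emph{replace $t$ by $T-t$}. There is a square $B$ centered at the origin such that for small $t>0$, the boundary in $B$ consists of the graphs of functions $f_1<\dots<f_K$. They extend continuously to $t=0$, are uniformly $C^s$ in $x$, and satisfy $|\partial_xf_j|\le1$ and $f_j(0,0)=\partial_xf_j(0,0)=0$.

Reversing or rescaling time, and reflecting in $x$, multiplies the right-hand side of \eqref{2.1} by a nonzero constant. So we may assume that $\omega\in\{0,1\}$ and that \eqref{2.1} holds with
\[
\psi(z,t)=\kappa\int_{\bbR^2}\frac{\omega(z',t)}{|z-z'|^{2\alpha}}\,dz',\qquad \frac1\kappa\coloneqq2\alpha\int_\bbR\frac{dh}{(1+h^2)^{1+\alpha}} .
\]
If $K$ is odd, we direct the $y$-axis so that $\omega=0$ below the graphs. The requirement $\kappa>0$ then determines the direction of the $x$-axis. Let
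\[
g_i\coloneqq f_{i+1}-f_i,\qquad G\coloneqq f_K-f_1,\qquad \cF_i\coloneqq\psi(x,f_i,t)-\psi(x,f_{i+1},t),\qquad\cF\coloneqq\sum_i\cF_i .
\]
Then $\partial_tg_i+\partial_x\cF_i=0$, and $g_i>0$ for $t>0$, while $G(0,0)=0$.

\begin{lemma}\label{L1}
If $K$ is odd, the origin can be chosen so that $\int_{-r}^0G(x,0)\,dx>0$ for all small $r>0$.
\end{lemma}

\begin{proof}
The set $S$ of points of multiplicity $K$ is compact, and near each of its points it is the part of the graph of $f_1(\cdot,0)$ where $G(\cdot,0)=0$. The direction of the $x$-axis is a continuous tangent field on $S$. If the lemma fails, then each point of $S$ is the right end of an arc contained in $S$. Since $S$ is closed, we never leave it when we follow one of the limit curves to the left. So every limit curve that meets $S$ lies in $S$, and $G(\cdot,0)\equiv0$ near each point of $S$.

Thus $S$ is a union of disjoint simple closed curves. Near one of them, the boundary at small times $t>0$ consists of $K$ ordered normal graphs. These bound strictly nested patches, and the differences of their areas tend to $0$ as $t\to0$. This contradicts conservation of areas.
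\end{proof}

\subsection{An Even Number of Folds}\label{S2.2}

Let $K$ be even. Let $\Sigma$ be the union of the layers $\{f_i<y<f_{i+1}\}\cap B$ with $i$ odd, and let $M\coloneqq\sum_{i\text{ odd}}g_i$. On $B$, $\omega$ is a constant plus $\pm\chi_\Sigma$. So near the origin, $\psi$ equals $\pm\kappa\int_\Sigma|z-z'|^{-2\alpha}dz'$ plus a function that is uniformly smooth in $z$.

Given a center $X$ and a small $r$, let $\psi^r$ be the contribution of $\Sigma^r\coloneqq\Sigma\cap\{|x-X|\le2r\}$, and let $\tilde\psi^r\coloneqq\psi-\psi^r$. If $M\le C(r+|x-X|)^q$, then
\begin{equation}\label{2.3}
|\nabla^j\tilde\psi^r|\le C+C\int_r^1\rho^{q-2\alpha-j}\,d\rho\qquad\text{for }|x-X|\le r\text{ and }j=1,2.
\end{equation}
Also, if $M\le\mu$ on $[x-\rho,x+\rho]$, then
\begin{equation}\label{2.4}
\int_{\Sigma\cap\{|x'-x|\le\rho\}}\frac{dz'}{|z-z'|^{2\alpha}}\le\int_{-\rho}^\rho\int_{-\mu}^\mu\frac{dv\,dh}{(h^2+v^2)^\alpha}\le
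\begin{cases}C\mu\rho^\beta&\beta>0,\\ C\mu(1+\log_+\frac\rho\mu)&\beta=0,\\ C\mu^m&\beta<0.\end{cases}
\end{equation}
Let $\sigma\coloneqq1+2\alpha$ if $\alpha\le\frac12$, and $\sigma\coloneqq\frac2m$ if $\alpha>\frac12$. In both cases $1+2\alpha\le\sigma<s$.

\begin{lemma}\label{L2}
We have $M(x,0)=O(|x|^\sigma)$.
\end{lemma}

\begin{proof}
For $\alpha\le\frac12$ this follows from $M(0,0)=\partial_xM(0,0)=0$. Let $\alpha>\frac12$ and suppose that the claim fails. Then $M(x,0)=c_0x^n+o(x^n)$ with $c_0>0$ and an even $n\in[2,\frac2m)$. Let $d\coloneqq1-n\beta$, fix $d'\in(d,d+s-n)$, and let $\tau\coloneqq r^{d'}$. Below we take $X=0$ and $t\le\tau$, and let $r\to0$.

Since $\psi\in C^m$, we have $|\cF_i|\le Cg_i^m$. By \eqref{2.2}, for $\rho\ge r$ the supremum $\mu$ of $M$ over $[-\rho,\rho]\times[0,\tau]$ satisfies $\mu\le C\rho^n+C\rho^{n(1-m)}\mu^m$. Hence $M\le C(r+|x|)^n$. Using \eqref{2.2} again gives
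\begin{equation}\label{2.5}
M(rx,t)=r^n(c_0x^n+o(1))\qquad\text{for }|x|\le2 .
\end{equation}
For $|x|\le1$, let
\[
\Psi_r(x)\coloneqq\frac1{\tau r^{nm}}\sum_{j=1}^K\int_0^\tau\psi(rx,f_j(rx,t),t)\,dt .
\]
By \eqref{2.1}, $\Psi_r$ is within $Cr^{s+1-nm}/\tau=o(1)$ of a polynomial of degree less than $s+1$.

By \eqref{2.3}, $\tilde\psi^r(rx,f_j(rx,t),t)$ is affine in $x$ up to $O(r^2+r^{n+\beta})=o(r^{nm})$. To bound $\psi^r$ at the same point, fix $\delta>0$. The part of $\Sigma^r$ at horizontal distance more than $\delta r$ contributes $O(r^n(\delta r)^\beta)=o(r^{nm})$. The rest contributes at most $Cr^{nm}(|x|+\delta+o(1))^{nm}$ by \eqref{2.4} and \eqref{2.5}. On the other hand, some odd $i$ has $g_i\ge M/K$ at $(rx,t)$. That layer contains a set of area $cg_i^2$ within distance $2g_i$ of the point $(rx,f_i)$, so $|\psi^r|\ge cM^m$ there.

As $\psi^r$ has a fixed sign, $\pm\Psi_r$ minus an affine function lies between $c|x|^{nm}-o(1)$ and $C|x|^{nm}+o(1)$. In the limit we obtain a polynomial comparable to $|x|^{nm}$ on $[-1,1]$. This is impossible because $0<nm<2$.
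\end{proof}

\begin{lemma}\label{L3}
The number $K$ is not even.
\end{lemma}

\begin{proof}
Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Let $\chi_r(x)\coloneqq\chi(\frac{x-X}r)$ and $\langle g\rangle_r\coloneqq\frac1r\int g\chi_r\,dx$. Let $k$ be the largest integer less than $\sigma$. Since $M\ge0$, Taylor's theorem and equivalence of norms on polynomials give
\begin{equation}\label{2.6}
\sup_{|x-X|\le\rho}M\le C_0(\rho/r)^k\langle M\rangle_r+C_0\rho^\sigma\qquad\text{for }\rho\ge r .
\end{equation}
Call $(X,t)$ \emph{$r$-thin} if $\langle M\rangle_r\le Dr^\sigma$ and $\langle G\rangle_r\le r$. By Lemma \ref{L2} we can fix $D\ge2C_0$ so that $(0,0)$ is $r$-thin for all small $r$. We also fix $\Lambda\ge3$ with $\Lambda^{\sigma-k}\ge4C_0$.

Starting from an $r$-thin point near the origin, move the center by
\[
\dot X=-\partial_y\tilde\psi^r(X,f_1(X,t),t).
\]
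As long as $\langle M\rangle_r\le2Dr^\sigma$ and $\langle G\rangle_r\le2r$, we have $M\le C(r+|x-X|)^\sigma$ by \eqref{2.6}, and $G\le Cr$ for $|x-X|\le r$. So \eqref{2.3} and \eqref{2.4} give $|\dot X|\le C$ and
\[
|\partial_y\tilde\psi^r+\dot X|\le Cr|\log r|,\qquad|\psi^r|\le Cr^2|\log r|
\]
for $|x-X|\le r$ and $f_1\le y\le f_K$. Therefore
\[
\Big|\frac d{dt}\langle G\rangle_r\Big|=\frac1r\Big|\int\chi_r'\,(\cF-\dot XG)\,dx\Big|\le Cr|\log r| .
\]
In the corresponding formula for $\langle M\rangle_r$, the terms with $\tilde\psi^r$ and $\dot X$ add up to $O(r^\sigma|\log r|)$. We symmetrize the term with $\psi^r$ (regularizing the kernel first if $\alpha\ge\frac12$). Its absolute value is
\[
\frac\kappa{2r}\Big|\iint_{\Sigma^r\times\Sigma^r}\big(\chi_r'(x)-\chi_r'(x')\big)\,\partial_y|z-z'|^{-2\alpha}\,dz\,dz'\Big|\le\frac C{r^3}\iint_{\Sigma^r\times\Sigma^r}\frac{dz\,dz'}{|z-z'|^{2\alpha}}\le Cr^\sigma|\log r| .
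\]
Hence the two assumed bounds persist for a time $c/|\log r|$. During this time, \eqref{2.6} gives $\langle M\rangle_{\Lambda r}\le D(\Lambda r)^\sigma$. Since $\chi$ is even, also $\langle G\rangle_{\Lambda r}\le2r+C(\Lambda r)^{\min\{s,2\}}\le\Lambda r$. So $(X(t),t)$ is $\Lambda r$-thin during this time.

Now start from $(0,0)$ with $r=\Lambda^{-J}$ and iterate. The step with $r=\Lambda^{-j}$ lasts a time $c/j$, and $\sum_j1/j=\infty$. Taking $J$ large, we find that at a fixed small time $t_1>0$ there are $r$-thin points near the origin with arbitrarily small $r$. Then $G(\cdot,t_1)$ vanishes somewhere, a contradiction.
\end{proof}

\subsection{The Flux for an Odd Number of Folds}\label{S2.3}

From now on $K$ is odd, and the origin is as in Lemma \ref{L1}. The jump of $\omega$ across the graph of $f_j$ is $\nu_j\coloneqq(-1)^{j-1}$, so $\sum_j\nu_j=1$. For $h>0$, let $\ell(h)\coloneqq h^\beta/\beta$ if $\beta\neq0$ and $\ell(h)\coloneqq\log h$ if $\beta=0$. Let $\phi(h)\coloneqq\int_0^h\ell(|h'|)\,dh'$ for $h\in\bbR$, and define the following functions of $g=(g_1,\dots,g_{K-1})$:
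\[
F_i(g)\coloneqq\int_{f_i}^{f_{i+1}}\sum_j\nu_j\ell(|y-f_j|)\,dy,\qquad F\coloneqq\sum_iF_i .
\]

\begin{lemma}\label{L4}
There is a moving frame $x\mapsto x-X(t)$ with $X(0)=0$ in which, near the origin, the fluxes are
\begin{equation}\label{2.7}
\cF_i=aF_i(g)+Vg_i+e_i .
\end{equation}
Here $a,V$ are continuous functions of $(x,t)$ with $|a-1|\le C(|x|+t)^c$ and $|V|\le C|x|$, and $e_i=o(G^m)$ uniformly as $G\to0$. If $s>2$ and $\beta\in[0,\frac1{20}]$, then $a,V$ are uniformly Lipschitz in $x$ and $|e_i|\le CG^{3/2}|\log G|$.
\end{lemma}

\begin{proof}
We suppress $t$. We have $\cF_i=\int_{f_i}^{f_{i+1}}u_1\,dy$. For a fixed small $R$, the function $u_1=-\partial_y\psi$ is the sum of a Lipschitz function and $-\kappa\sum_j\nu_jJ_j(x,y-f_j(x))$, where
\[
J_j(x,v)\coloneqq\int_{-R}^R\big(h^2+(v+f_j(x)-f_j(x+h))^2\big)^{-\alpha}\,dh .
\]
Let $\tilde J_j$ be this integral with $f_j(x)-f_j(x+h)$ replaced by $-f_j'(x)h$, and let $a_j\coloneqq(1+f_j'(x)^2)^{\alpha-1}$. Extending the integral to $\bbR$ and completing the square gives
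\[
-\kappa\,\partial_v\tilde J_j=a_j\,\partial_v\ell(|v|)+O(1).
\]
With $\gamma\coloneqq\min\{s-1,1\}$, Taylor's theorem gives
\begin{equation}\label{2.8}
|\partial_xJ_j|+|\partial_v(J_j-\tilde J_j)|\le C\int_0^R\frac{h^\gamma\,dh}{(h+|v|)^{1+2\alpha}} .
\end{equation}

If $\beta>0$, then $\gamma>2\alpha$ and the right-hand side of \eqref{2.8} is bounded. Hence $-\kappa J_j=a_j\ell(|v|)+V_j(x)+O(|v|)$, with $V_j\coloneqq-\kappa J_j(\cdot,0)$ Lipschitz.

If $\beta=0$, then $s>2$ and the right-hand side of \eqref{2.8} is $O(|\log|v||)$. Direct integration shows that $-\kappa\tilde J_j-a_j\log|v|$ is a smooth function of $f_j'(x)$ plus $O(|v|)$. The difference $J_j-\tilde J_j$ is continuous at $v=0$, where it equals
\[
\int_{-R}^R\Big[\Upsilon\Big(\frac{f_j(x+h)-f_j(x)}h\Big)-\Upsilon(f_j'(x))\Big]\frac{dh}{|h|},\qquad\Upsilon(q)\coloneqq(1+q^2)^{-1/2}.
\]
This is Lipschitz in $x$ because $s>2$. So the same expansion holds with a Lipschitz $V_j$ and error $O(|v\log|v||)$.

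If $\beta<0$, then $s>2$ and $|J_j-\tilde J_j|\le C\int_0^Rh^{1-2\alpha}dh$. So $-\kappa J_j=a_j\ell(|v|)+O(1)$.

The functions $g_i$ are nonnegative and uniformly $C^{1,\gamma}$, so $|g_i'|\le CG^{\gamma/(1+\gamma)}$, and $|a_j-a_1|$ obeys the same bound. Integration in $y$ now gives \eqref{2.7} with $a=a_1$ and the stated bounds on $e_i$. Here $V$ is Lipschitz in $x$ and continuous in $t$, and $V=0$ if $\beta<0$. Finally, we pass to the frame with $\dot X=V(X,t)$, in which $V(0,t)=0$. The bound on $a-1$ follows from H\"older continuity of $\partial_xf_1$ in $(x,t)$.
\end{proof}

We work in this frame from now on. For $w>0$, the quantity
\[
E_1(w)\coloneqq\ell(w)G-F(g)
\]
is the leading-order flux across a path with speed $\ell(w)$. It is homogeneous of degree $m$ in $(w,g)$, also when $\beta=0$.

\begin{lemma}\label{L5}
We have $2\phi(\frac G2)\le F\le2\phi(G)-2\phi(\frac G2)$, so $|F|$ is comparable to $G^m$ when $\beta\neq0$. Moreover,
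\begin{align}
E_1(w)+\delta G^m&\le(1+C\delta)\tfrac2mw^m&&\text{for all $w>0$ and all small $\delta\ge0$},\label{2.9}\\
E_1(w)&\ge\tfrac2{mw_0}w^m&&\text{for }w=\tfrac12w_0G.\label{2.10}
\end{align}
\end{lemma}

\begin{proof}
By scaling we may assume that $[f_1,f_K]=[-1,1]$. Let $Y\coloneqq\bigcup_{i\text{ odd}}[f_i,f_{i+1}]$, and let $\eta_1(y)\coloneqq\ell(1+y)-\ell(1-y)$, which is odd and increasing. Then
\[
F=\sum_j\nu_j\big(\phi(1+f_j)+\phi(1-f_j)\big)=\phi(2)-\int_Y\eta_1\,dy .
\]
This is smallest for $Y=[0,1]$ and largest for $Y=[-1,0]$, which proves the first claim. It follows that $E_1(w)\le2\int_0^{G/2}(\ell(w)-\ell(h))\,dh$. Adding $\delta G^m$ and maximizing over $G$ gives \eqref{2.9}. Finally, the definition of $w_0$ gives
\begin{equation}\label{2.11}
E_1(w_0)=\tfrac2mw_0^\beta+\Delta,\qquad\Delta\coloneqq\int_{Y\triangle[-1,0]}|\eta_1|\,dy\ge0,
\end{equation}
which proves \eqref{2.10}.
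\end{proof}

\subsection{Bounding the Order of Contact}\label{S2.4}

\begin{lemma}\label{L6}
If $q>p_\alpha$, then $G(x,0)$ is not $O(|x|^q)$.
\end{lemma}

\begin{proof}
Assume that $G(x,0)=O(|x|^q)$. We will only use $q>p_\alpha$ at the very end. Let $A$ be the $C^1$ function with $\partial_xA=G$, $\partial_tA=-\cF$, and $A(0,0)=0$. Along any path with $\dot x=a\ell(w)+V$, where $w=w(t)>0$, Lemma \ref{L4} gives
\begin{equation}\label{2.12}
\dot A=aE_1(w)+o(G^m).
\end{equation}

\emph{Step 1: a characteristic.} We claim that there is such a path $x(t)$ with $x(0)=0$ and $w=\frac12w_0G(x(t),t)$. For $\beta>0$ this is Peano's theorem. For $\beta\le0$, solve the same ODE starting from $(0,t_n)$, where $t_n\downarrow0$. Near the origin these solutions move to the left, and $A$ increases along them by \eqref{2.10}. Lemma \ref{L1} gives $A(-r,0)<0$, while $A(0,t_n)\to0$. So for each small $r$ there is $t_r>0$ such that for large $n$ they stay in $(-r,0]$ up to time $t_r$. A subsequence converges to the required path.

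Along this path $\ell(w)$ has a fixed sign and is integrable. For small $\tau>0$ define $\bar w=\bar w(\tau)$, $L$, and $\eps$ by
\[
\ell(\bar w)\coloneqq\fint_0^\tau\ell(w)\,dt,\qquad L\coloneqq\tau|\ell(\bar w)|,\qquad\eps\coloneqq(L+\tau)^c,
\]
with $c\le1$ from Lemma \ref{L4}. All three tend to $0$ with $\tau$. Gr\"onwall's inequality gives $|x(t)|\le CL$ for $t\le\tau$, and $x(\tau)=(1+O(\eps))\tau\ell(\bar w)$. By \eqref{2.10},
\begin{equation}\label{2.13}
A(x(\tau),\tau)\ge(1-o(1))\frac2{mw_0}\int_0^\tau w^m\,dt .
\end{equation}

\emph{Step 2: straight segments.} Fix $\lambda>0$, and consider a segment in $\{|x|\le CL,\ 0\le t\le\tau\}$ with speed $(1+O(\eps))\lambda\ell(\bar w)$. Along it we can write $\dot x=a\ell(w')+V$ with $\ell(w')=(1+O(\eps))\lambda\ell(\bar w)$. So \eqref{2.9} and \eqref{2.12} give
\begin{equation}\label{2.14}
\dot A\le(1+o(1))\tfrac2m(w')^m .
\end{equation}
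For $\beta\ne0$ we have $w'=(1+o(1))\lambda^{1/\beta}\bar w$. For $\beta=0$ we have $w'=\bar w^{\lambda+O(\eps)}$, and we now show that this is $(1+o(1))\bar w^\lambda$.

Apply \eqref{2.14} to the \emph{chord} from $(0,0)$ to $(x(\tau),\tau)$, for which $\lambda=1$. With \eqref{2.13}, this gives $\fint_0^\tau w\,dt\le C\bar w^{1-C\eps}$ when $\beta=0$. Let $\Xi\coloneqq-\log\bar w$. The mean of $\log w$ over $[\frac\tau2,\tau]$ is $\Xi(\frac\tau2)-2\Xi(\tau)$, so Jensen's inequality yields
\[
\Xi(\tfrac\tau2)\le(1+C\eps)\,\Xi(\tau)+C .
\]
Since $\eps\to0$, iteration gives $\Xi=O(\tau^{-\delta})$ for every $\delta>0$. Hence $\eps\Xi\to0$, as needed.

For every $\beta$, comparing \eqref{2.13} with \eqref{2.14} on the chord now gives the reverse H\"older inequality
\begin{equation}\label{2.15}
\fint_0^\tau w^m\,dt\le(w_0+o(1))\,\bar w^m .
\end{equation}

\emph{Step 3: decay of $\bar w$.} The function $w^m$ is convex in the variable $\ell(w)$, with derivative $mw$. So \eqref{2.13} and Jensen's inequality give $A(x(\tau),\tau)\ge c\tau\bar w^m$. Choose $\lambda$ so that $w'/\bar w$ is small, and follow the corresponding segment from $(x(\tau),\tau)$ back to $t=0$. There $|A|\le CL^{q+1}$, so \eqref{2.14} gives
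\begin{equation}\label{2.16}
\tau\bar w^m\le CL^{q+1}.
\end{equation}
That is, $\bar w^{1/q-\beta}\le C\tau$, with an additional power of $|\log\bar w|$ on the right when $\beta=0$. Therefore
\begin{equation}\label{2.17}
\bar w(\tau)=o(\tau^{b(p)})\qquad\text{for }0<p<q\text{ with }\beta p<1,\quad\text{where }b(p)\coloneqq\frac p{1-\beta p}.
\end{equation}

\emph{Step 4: comparison with a power.} Let $p>0$ satisfy $\beta p<1$. Call $\tau$ a \emph{$p$-record time} if $\bar w(t)t^{-b(p)}$ attains its maximum over $(0,\tau]$ at $t=\tau$. We claim that at such a time
\begin{equation}\label{2.18}
\fint_0^\tau w^m\,dt\ge\Gamma(p)\,\bar w^m .
\end{equation}
Let $v(t)$ be the multiple of $t^{b(p)}$ whose mean $\bar v$, defined like $\bar w$, satisfies $\bar v(\tau)=\bar w(\tau)$. Then $\bar w\le\bar v$ on $(0,\tau]$. So $W(t)\coloneqq\int_0^t(\ell(w)-\ell(v))\,dt'$ is nonpositive and vanishes at $0$ and $\tau$. By convexity,
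\[
\int_0^\tau(w^m-v^m)\,dt\ge m\int_0^\tau v\dot W\,dt=-m\int_0^\tau\dot vW\,dt\ge0 .
\]
A computation gives $\fint_0^\tau v^m\,dt=\Gamma(p)\bar v(\tau)^m$, which proves \eqref{2.18}.

Now take $p\in(p_\alpha,q)$ with $\beta p<1$. By \eqref{2.17} there are arbitrarily small $p$-record times. At these, \eqref{2.18} contradicts \eqref{2.15} because $\Gamma(p)>w_0$.
\end{proof}

\subsection{Excluding Contact of Finite Order}\label{S2.5}

\begin{lemma}\label{L7}
We have $G(x,0)=O(|x|^s)$.
\end{lemma}

\begin{proof}
Suppose not. Then there is an even $n\in[2,s)$ such that $g_i(x,0)=c_ix^n+o(x^n)$, with $c_i\ge0$ and $\sum_ic_i>0$. Lemma \ref{L6} gives $n\le p_\alpha$, so $d\coloneqq1-n\beta>0$. Let
\[
g^r(x,t)\coloneqq r^{-n}g(rx+\lambda_rr^dt,\ r^dt),
\]
where $\lambda_r\coloneqq n\log r$ if $\beta=0$ and $\lambda_r\coloneqq0$ otherwise. By Lemma \ref{L4}, $g^r_i$ solves a conservation law whose flux is $F_i(g^r)+o(1)$ as $r\to0$, uniformly where $(x,t,g^r)$ is bounded.

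On compact sets, $g^r(\cdot,t)$ is within $O(r^{s-n})$ of a polynomial of degree less than $s$. By \eqref{2.2} and a continuity argument, there is $t_0>0$ such that on $[-1,1]\times[0,t_0]$ the functions $g^r$ are uniformly bounded, and uniformly Lipschitz in $t$ up to errors $o(1)$. So a subsequence converges locally uniformly on $\bbR\times[0,t_0]$ to some $P=(P_1,\dots,P_{K-1})$. The $P_i$ are nonnegative polynomials in $x$ with coefficients continuous in $t$, and
\begin{equation}\label{2.19}
\partial_tP_i+\partial_xF_i(P)=0,\qquad P_i(x,0)=c_ix^n
\end{equation}
weakly. All time integrals of $F_i(P)$ are therefore polynomials in $x$ of bounded degree. By continuity, so is $F_i(P(\cdot,t))$ for each $t\in[0,t_0]$.

If $\beta=0$, then $F(P(x,0))=x^n(c'\log|x|+c'')$ with $c'\ne0$, which is not a polynomial. If $\beta\ne0$, then Lemma \ref{L5} gives $F(P(x,0))=c'|x|^{nm}$ with $c'\neq0$, so $nm$ is an even integer. For $\beta>0$ this is impossible because $n<nm<n+1$.

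So let $\beta<0$. Then $d=1+n-nm$ is an integer greater than $1$. Suppose that $P_i\not\equiv0$, and let $n_i$ be its largest degree over all times. Since $|F_i(P)|\le CP_i^m$ and $m<1$, the coefficient of $x^{n_i}$ in $P_i$ is constant in time. Hence each $P_i$ either vanishes identically or has leading term $c_ix^n$ with $c_i>0$. Write
\[
P_i=\sum_{l\ge0}P_{i,l}(t)\,x^{n-l},\qquad F_i(P)=\sum_{l\ge0}F_{i,l}(t)\,x^{nm-l}.
\]
Each $F_i(P)$ is a linear combination of $m$-th powers of sums of the $P_j$. Expanding these at $x=\infty$ shows that for $l\ge1$, the coefficient $F_{i,l}$ is a linear combination of products $P_{j_1,l_1}\cdots P_{j_k,l_k}$ with positive $l_1,\dots,l_k$ that sum to $l$. By \eqref{2.19},
\[
\dot P_{i,l}=-(n-l+1)F_{i,l-d},\qquad P_{i,l}(0)=0\qquad(l\ge1),
\]
where $F_{i,l}\coloneqq0$ for $l<0$. Induction on $l$ shows that $P_{i,l}\equiv F_{i,l}\equiv0$ unless $d$ divides $l$.

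Since $n-nm=d-1$, the number $d$ cannot divide both $n$ and $nm$. So one of $\bar P\coloneqq\sum_iP_i$ and $F(P)$ vanishes at $x=0$ for all $t$, and then both do by Lemma \ref{L5}. Let $x^j$, with $j\ge1$, be the lowest power that occurs in $\bar P$ at some time. Then \eqref{2.19} gives $F(P)=O(|x|^{j+1})$ as $x\to0$. But at that time $|F(P)|$ is comparable to $|x|^{jm}$, a contradiction.
\end{proof}

Lemma \ref{L3}, Lemma \ref{L6} with $q=s$, and Lemma \ref{L7} prove the theorem in case (i).

\subsection{The $H^3$ Criterion}\label{S2.6}

It remains to treat $s=\frac52$ and $\beta\in[0,\frac1{20}]$. We will improve the constant in \eqref{2.15} using a second conserved density. With $Y$ as in Lemma \ref{L5} and $Y'\coloneqq[f_1,f_K]\setminus Y$, any even $\Phi$ with $\Phi(0)=\Phi'(0)=0$ and locally integrable $\Phi''$ satisfies
\begin{equation}\label{2.20}
\frac12\sum_{i,j}\nu_i\nu_j\Phi(f_i-f_j)=\iint_{y\in Y,\ y'\in Y',\ y<y'}\Phi''(y'-y)\,dy\,dy' .
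\end{equation}
Let $Q(g)$ and $H(g)$ be this quantity for $\Phi'(h)=h$ and $\Phi'(h)=h\ell(|h|)$, respectively. Let $\psi_i\coloneqq\sum_j\nu_j\phi(f_i-f_j)$, so that $F_i=\psi_{i+1}-\psi_i$, and let $\bar f\coloneqq\sum_j\nu_jf_j$. Then
\[
\sum_i\partial_{g_i}Q\,dF_i=\sum_i\nu_i(f_i-\bar f)\,d\psi_i=\frac12\sum_{i,j}\nu_i\nu_j(f_i-f_j)\ell(|f_i-f_j|)\,d(f_i-f_j)=dH .
\]
Also, $Q$ is a quadratic form in $g$ and $|\partial_xg_i|\le CG^{1/2}$. So for $t>0$, Lemma \ref{L4} gives
\begin{equation}\label{2.21}
\begin{split}
&\partial_tQ+\partial_x\Big(aH+VQ+\sum_ie_i\partial_{g_i}Q\Big)\\
&\qquad=\partial_xa\,\Big(H-\sum_iF_i\partial_{g_i}Q\Big)-Q\,\partial_xV+\sum_ie_i\,\partial_x\partial_{g_i}Q=O(G^2|\log G|),
\end{split}
\end{equation}
where $\sum_ie_i\partial_{g_i}Q=O(G^{5/2}|\log G|)$. The analog of $E_1$ is $E_2(w)\coloneqq\ell(w)Q-H$, which is homogeneous of degree $m+1$ in $(w,g)$. The next lemma shows that where \eqref{2.10} is nearly an equality, $E_2$ is large.

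\begin{lemma}\label{L8}
Let $\beta\in[0,\frac1{20}]$. Then $E_2(w)\le\frac1{14}w^{m+1}$ for all $w>0$. For $w=\frac12w_0G$, there is $\zeta=\zeta(g)\in[0,1]$, continuous in $g\neq0$, such that
\[
E_1(w)\ge\frac{1.47-0.47\zeta}4\cdot\frac2mw^m,\qquad E_2(w)\ge\frac\zeta{33}\,w^{m+1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\beta>0$, since $E_1$, $E_2$, and $\zeta$ below are continuous at $\beta=0$. Then $E_2(w)$ is the quantity \eqref{2.20} with
\[
\Phi(h)=\frac{w^\beta h^2}{2\beta}-\frac{|h|^{2+\beta}}{\beta(2+\beta)},\qquad\Phi''(h)=\frac{w^\beta-m|h|^\beta}\beta .
\]

\emph{The upper bound.} Let $\nu\coloneqq\sum_j\nu_j\delta_{f_j}$, translated so that $\bar f=0$. Let $\nu_*$ be the probability measure on $(-R,R)$ with density proportional to $(R^2-y^2)^{-m/2}$. It is classical that $|\cdot|^\beta*\nu_*$ is constant on $[-R,R]$ (see \cite{PS}), and this function clearly increases with $|y|$ outside. Choose $R$ so that $m\int|y|^\beta d\nu_*=w^\beta$. Then $U\coloneqq\Phi*\nu_*$ is even and concave, and equals a constant $U_0$ on $[-R,R]$. Since $U$ is unimodal,
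\[
\int U\,d\nu=U(f_K)-\int_YU'\,dy\le\max U=U_0 .
\]
The measure $\nu-\nu_*$ has zero mass and zero first moment, and $|h|^{2+\beta}$ is a positive multiple of $\int_0^\infty(\cos\xi h-1+\frac12\xi^2h^2)\xi^{-3-\beta}d\xi$. So $\int\Phi*(\nu-\nu_*)\,d(\nu-\nu_*)\le0$, and therefore
\[
2E_2(w)=\int\Phi*\nu\,d\nu\le2\int U\,d\nu-U_0\le U_0 .
\]
Beta integrals give $\int y^2d\nu_*=\frac{R^2}{2-\beta}$ and $\int|y|^{2+\beta}d\nu_*=\frac12R^2w^\beta$, so $U_0=\frac{R^2w^\beta}{4-\beta^2}$. The ratio of the density of $\nu_*$ to the arcsine density increases with $|y|$, so $\int\log|y|\,d\nu_*\ge\log\frac R2$. Jensen's inequality then gives $R\le2m^{-1/\beta}w$. Since $m^{2/\beta}\ge1.05^{40}>7.03$, we obtain
\[
E_2(w)\le\frac{2m^{-2/\beta}}{4-\beta^2}\,w^{m+1}\le\frac1{14}\,w^{m+1}.
\]

\emph{The lower bounds.} Let $[f_1,f_K]=[-1,1]$ and $w=w_0$, and let $\eta_2(y)\coloneqq\Phi'(1+y)-\Phi'(1-y)$. Both $\eta_1$ and $\eta_2$ are odd, and the coefficients of $y,y^3,y^5,\dots$ in the Taylor series of $\eta_1$ are positive. The corresponding coefficients of $\eta_2$ are obtained by multiplying by $(2^m-1-m)/\beta\in(0,\frac12)$ for $y$, and by $\frac m{j-m}$ for $y^j$ with $j\ge3$. So $\eta_2$ is increasing, and
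\[
|\eta_2|\le\vartheta|\eta_1|,\qquad\vartheta\coloneqq\frac m{2-\beta}.
\]
Moreover, $I\coloneqq\int_0^1\eta_2\,dy=\frac{w_0^\beta}{2+\beta}$.

Splitting $\chi_{\{y<y'\}}$ into its symmetric and antisymmetric parts gives
\[
E_2(w_0)=\frac12\iint_{Y\times Y'}\Phi''(y'-y)\,dy\,dy'-\frac12\int_Y\eta_2\,dy .
\]
We now use the Garsia--Rodemich inequality \cite{GR}. If $k(h)>0$ is nonincreasing in $|h|$, then the integral of $|f(y)-f(y')|k(y-y')$ over a square does not increase when $f$ is replaced by its monotone rearrangement. We apply it with $f=\chi_Y$ and $k=\Phi''+C$. Writing $|Y|=1+\rho$, we find that the double integral above is at least its value for $Y=[-1,\rho]$, which is $\int_{|\rho|}^1\eta_2\,dy$.

Since $\int_Y\eta_2\,dy\le\int_{|\rho|}^1\eta_2\,dy$, this gives $E_2(w_0)\ge0$. Next, $Y\triangle[-1,0]$ has measure at least $|\rho|$ on one side of the origin, so $\int_0^{|\rho|}\eta_1\,dy\le\Delta$. Hence
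\[
\int_{|\rho|}^1\eta_2\,dy\ge I-\vartheta\Delta,\qquad-\int_Y\eta_2\,dy=I-\int_{Y\triangle[-1,0]}|\eta_2|\,dy\ge I-\vartheta\Delta .
\]
So $E_2(w_0)\ge\zeta I$ with $\zeta\coloneqq(1-\vartheta\Delta/I)_+$. Also $\Delta\ge(1-\zeta)I/\vartheta$, so \eqref{2.11} yields
\[
E_1(w_0)\ge\frac2mw_0^\beta\Big(1+\frac{2-\beta}{2(2+\beta)}(1-\zeta)\Big).
\]
The claims follow from $w_0\le4$, $\frac{2-\beta}{2(2+\beta)}>0.47$, and $16(2+\beta)<33$.
\end{proof}

By Lemma \ref{L7}, the following lemma finishes the proof of Theorem \ref{T1}.

\begin{lemma}\label{L9}
If $s=\frac52$ and $\beta\in[0,\frac1{20}]$, then $G(x,0)$ is not $O(|x|^{5/2})$.
\end{lemma}

\begin{proof}
Suppose that it is, and use the notation and estimates of the proof of Lemma \ref{L6} with $q=\frac52$. Let $p\coloneqq2.45$ and $p_1\coloneqq2.75$, so that $\Gamma(p)>3.35$ and $\Gamma(p_1)>4.1$. By \eqref{2.15} and \eqref{2.18} there are no small $p_1$-record times. Hence there are $\tau_k\to0$ with $\bar w(\tau_k)\ge c\tau_k^{b(p_1)}$. By \eqref{2.17}, $\bar w(t)t^{-b(p)}$ attains its maximum over $(0,\tau_k]$. This gives arbitrarily small $p$-record times $\tau$ with $\bar w(\tau)\ge c\tau^{b(p_1)}$. At these times $L\le C\bar w^{1/p_1}|\log\bar w|$, so eventually
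\begin{equation}\label{2.22}
\bar w\ge L^{2.8}.
\end{equation}

Fix such a $\tau$, and let $\tilde x(t)\coloneqq tx(\tau)/\tau$ be the chord. Along the characteristic, $A$ increases from $0$ to a value at most $C\tau\bar w^m$. Along the chord, $A$ has the same end values, and $\dot A\le C\bar w^m-cG^m$ by \eqref{2.9}. Using also \eqref{2.15}, we find that on both curves
\begin{equation}\label{2.23}
|A|\le C\tau\bar w^m\qquad\text{and}\qquad\int_0^\tau G^m\,dt\le C\tau\bar w^m .
\end{equation}
Segments with $\lambda=1$, together with \eqref{2.16}, show that $A\le CL^3$ for $|x|\le CL$ and $t\le\tau$. So if $(x,t)$ lies on or between the two curves, then
\[
\int_x^{x+L}G(x',t)\,dx'=A(x+L,t)-A(x,t)\le CL^3 .
\]
As $G$ is nonnegative and uniformly $C^2$, it follows that $G(x,t)\le CL^2$ there.

Now integrate \eqref{2.21} over the signed region between the two curves. By \eqref{2.23}, $|\int_{\tilde x(t)}^{x(t)}G\,dx|\le C\tau\bar w^m$. Since also $\tau\le CL\bar w^{-\beta}$, the right-hand side of \eqref{2.21} contributes at most
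\[
C\tau^2\bar w^mL^2|\log L|\le C\tau\bar w^mL^{3-2.8\beta}|\log L| .
\]
By \eqref{2.23}, the flux errors $O(G^{5/2}|\log G|)$ on the two curves contribute at most $C\tau\bar w^mL^{3-2\beta}|\log L|$. Both quantities are $o(\tau\bar w^{m+1})$ by \eqref{2.22}. Hence the integral of $aE_2(w)$ along the characteristic equals that of $aE_2(w')$ along the chord, up to $o(\tau\bar w^{m+1})$. Lemma \ref{L8} and H\"older's inequality now give
\[
\fint_0^\tau\zeta w^{m+1}dt\le\big(\tfrac{33}{14}+o(1)\big)\bar w^{m+1},\qquad\fint_0^\tau\zeta w^m\,dt\le\Big(\fint_0^\tau\zeta w^{m+1}dt\Big)^{\frac m{m+1}}\le1.6\,\bar w^m .
\]
Finally, we repeat the derivation of \eqref{2.15} with the bound on $E_1$ from Lemma \ref{L8} in place of \eqref{2.10}. This gives
\[
\fint_0^\tau(1.47-0.47\zeta)\,w^m\,dt\le(4+o(1))\,\bar w^m .
\]
Therefore $\fint_0^\tau w^m\,dt\le3.3\,\bar w^m$, which contradicts \eqref{2.18} because $\Gamma(p)>3.35$.
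\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $\alpha=\frac12$, and suppose that \eqref{1.2} fails but no point is as in the theorem. The reduction to graphs in Subsection \ref{S2.1} does not depend on the strengths. Let $S$ again be the set of points of the largest multiplicity $K\ge2$.

Suppose first that $\omega_0=\omega_K$ at some point of $S$. Then the nonzero numbers $\omega_i-\omega_0$ all have the same sign. Let $M\coloneqq\sum_i|\omega_i-\omega_0|g_i$, and replace $\chi_\Sigma$ in Subsection \ref{S2.2} by $|\omega-\omega_0|\chi_B$. Then $M(x,0)=O(x^2)$, and \eqref{2.3} and \eqref{2.4} hold with different constants. The proof of Lemma \ref{L3} applies with this weight in the area integrals, and gives a contradiction.

So $\omega_0\ne\omega_K$ at every point of $S$. Direct the $y$-axis so that $\omega_K>\omega_0$. Then the proof of Lemma \ref{L1} applies. After rescaling time, so does that of Lemma \ref{L4}, with
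\[
\nu_j\coloneqq\frac{\omega_j-\omega_{j-1}}{\omega_K-\omega_0}.
\]
Since $\sum_j\nu_j=1$, scaling gives $|F-G\log G|\le C_1G$ for some $C_1$. Hence $E_1(w)+G\le Cw$ for all $w>0$, and $E_1(w)\ge G$ for $w=e^{C_1+1}G$. With these bounds in place of \eqref{2.9} and \eqref{2.10}, the proof of Lemma \ref{L6} gives \eqref{2.15} with some constant in place of $w_0$. As $\Gamma(p)\to\infty$ when $p\to\infty$, it follows that $G(\cdot,0)$ vanishes at $0$ to some finite order $n$. The case $\beta=0$ of the proof of Lemma \ref{L7}, with any non-integer $s>n$, now gives a contradiction. \qed

\end{document}
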